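\documentclass[11pt,letterpaper]{article}

\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{fact}{Fact}[section]
\numberwithin{equation}{section}

\newcommand{\bb}{\mathbf{b}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bdel}{\boldsymbol{\delta}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sw}{\mathrm{SW}}
\newcommand{\NE}{\mathrm{NE}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\PoA}{\mathrm{PoA}}
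\newcommand{\GPoA}{\mathrm{GPoA}}

\title{A Short Proof that Large Market Games are Nearly Efficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Market clearing prices allocate goods efficiently when agents report their preferences honestly.
Cole and Tao proved that in large markets with gross substitutes little is lost when they do not:
the Price of Anarchy (PoA) approaches 1.
We give short proofs of their main theorem, on auctions, and of its companion for Fisher markets.
Both proofs start from the definition of gross substitutes, and both yield sharper bounds.
\begin{itemize}
\item
Walrasian auctions:
Suppose there are $m$ goods, each bidder wants at most $k$ items, and no value of a good's supply has
conditional probability above $1/L$.
Then the welfare lost per bidder is at most $k(k+1)m^2/L$ times the largest expected value of an item.
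This removes a factor $\binom{k+1+m}{m}$ and a logarithmic factor from the earlier bound.
\item
Fisher markets:
If utilities are homogeneous and no buyer holds more than a $1/L$ share of the money, then the PoA is at most $1+m/L$.
The earlier bound was $e^{m/L}$, and it required demands to be unique or utilities to be linear.
\end{itemize}
\end{abstract}

\section{Introduction}
\label{sec:intro}

Why should a bidder in a large market act as a price-taker?
The usual answer is that she can hardly move the prices.
Size alone does not ensure this.
If $n$ identical items are sold at the highest losing bid, then $n$ bidders with low values can bid very high,
everyone else can bid zero, and the result is an inefficient equilibrium however large $n$ is.
Here any one loser could move the price a long way, but only because the supply exactly matches the number of high bids.
A little uncertainty about the supply makes such a match unlikely.

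\paragraph{Walrasian Auctions}
The main theorem of Cole and Tao~\cite{CT} turns this observation into a welfare guarantee for auctions of several goods.
If valuations and bids are gross substitutes, demands are bounded, and the supply is sufficiently uncertain,
then every Bayes-Nash equilibrium of every Walrasian mechanism is nearly efficient.
Their proof places the mechanism's prices between those of the English and Dutch auctions,
counts the supply vectors near which the English prices jump by more than $\epsilon$,
and then adds up the losses over a geometric sequence of values of $\epsilon$.

We ask a different question.
Fix a good and a threshold $t$.
At which supply vectors does one bidder, by switching to her truthful bid, push the price of that good past $t$?
If she wants at most $k$ items, then $k+1$ extra copies of every good more than offset her switch.
So among these supply vectors, none exceeds another by $k+1$ in every coordinate.
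Any set with this property has small probability, and integrating over $t$ bounds her expected effect on the price.
This is the whole argument; it appears in full in Section~\ref{sec:auctions}.

\paragraph{Fisher Markets}
Cole and Tao also analyze Fisher markets in which each budget is a small part of the total.
The inequality on demands that drives our auction proof shows that a buyer can raise a price by at most her budget,
whether or not demands are unique.
The welfare bound then follows from a comparison of means, with no use of the Eisenberg-Gale program or its dual.

\paragraph{Roadmap}
Section~\ref{sec:prelim} sets up the two models and Section~\ref{sec:results} gives the bounds.
The auction theorem is proved in Section~\ref{sec:auctions} and the Fisher market theorem in Section~\ref{sec:fisher}.
For completeness, the appendix proves one standard fact about gross substitutes.

\subsection{Related Work}

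The closest work is~\cite{CT}, and we know of no other proof of its theorems.
We keep its models and its outer strategy, which is to test an equilibrium against truthful deviations
and to bound the effect of such a deviation on the prices.
That strategy is an instance of the smoothness method of Roughgarden~\cite{Rough} and Syrgkanis and Tardos~\cite{ST}.
The idea of offsetting a bidder's demand with $k+1$ items of supply, and that of capping prices at her value for an item,
also come from~\cite{CT}.

Swinkels~\cite{Swinkels} used uncertain supply to prove asymptotic efficiency for auctions of a single good.
Feldman et al.~\cite{FILRS} developed a smoothness framework for large games and applied it to simultaneous uniform price auctions.
Babaioff et al.~\cite{BLNP} bounded the PoA of Walrasian mechanisms in markets of any size, under limits on overbidding.
Recently, Hartline, Shah and vonAllmen~\cite{HSV} analyzed first-price auctions with a large supply of one good.

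It is well known that, under gross substitutes, prices fall as supply grows.
Eickhoff et al.~\cite{ENPRVV} prove this for the minimal and maximal Walrasian prices.
Galichon, Samuelson and Vernet~\cite{GSV} give general results of this type, by passing through the coordinatewise
maximum and minimum of two price vectors.
Our Lemmas~\ref{lem:demand} and~\ref{lem:price} use the same familiar device, in a form that applies to arbitrary
equilibria and lets one bid change.
Lemma~\ref{lem:demand} is also related to the demand-flow property of Segal-Halevi, Hassidim and Aumann~\cite{SHA}.

The deletion argument in Lemma~\ref{lem:thin} is the one that Engel, Mitsis, Pelekis and Reiher~\cite{EMPR} use
to bound the size of a weak antichain in the integer lattice.
Their setting corresponds to $k=0$, with cardinality in place of probability.

For Fisher markets, Br\^anzei, Gkatzelis and Mehta~\cite{BGM} bound the PoA for Nash social welfare
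by passing to a weighted arithmetic mean of utility ratios, as we do in Section~\ref{sec:fisher}.

\section{Preliminaries}
\label{sec:prelim}

Inequalities between vectors are coordinatewise, as is the positive part $(\cdot)^+$.
Prices are nonnegative.

\subsection{Definitions for Large Walrasian Auctions}

There are $N$ bidders and $m$ goods.
A copy of a good is an \emph{item}, a \emph{bundle} is a vector in $\mathbb{Z}_+^m$,
and the \emph{supply} $\bn\in\mathbb{Z}_+^m$ lists the number of copies of each good.
Bidder $i$ has a valuation $v_i$ and submits a bid $b_i$; both are monotone nonnegative functions on bundles.
Such a function $f$ \emph{demands} $\bx$ at prices $\bp$ if $\bx$ maximizes $f(\bx)-\bp\cdot\bx$ over all bundles.

\begin{definition}
\label{def:walras}
A \emph{Walrasian equilibrium} for bids $\bb$ and supply $\bn$ consists of prices $\bp$ and bundles $\bx_1,\dots,\bx_N$
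such that each $b_i$ demands $\bx_i$ at $\bp$, and $\sum_i x_{ij}\le n_j$ for each good $j$, with equality if $p_j>0$.
A \emph{Walrasian mechanism} is any rule that selects such an equilibrium.
We write $\bp(\bn;\bb)$ for its prices and $u_i(\bb)=v_i(\bx_i)-\bp\cdot\bx_i$ for the resulting utility of bidder $i$.
\end{definition}

If the selection is random, we condition on the mechanism's coins throughout.

\begin{definition}
\label{def:gs}
$f$ satisfies \emph{gross substitutes} if, whenever it demands $\by$ at prices $\bq$, and $\br\ge\bq$,
it demands some $\bz$ at $\br$ with $z_j\ge y_j$ for every $j$ such that $r_j=q_j$.
\end{definition}

In~\cite{CT} the condition is stated for one price increase at a time; iterating gives the form above.
For indivisible goods it is understood to hold also when the copies of a good are priced separately~\cite{KC,GS}.
This is the reading under which equilibria exist, and~\cite{CT} relies on it as well.
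We use separately priced copies only through the following standard fact~\cite{GS}, which is reproved in Appendix~\ref{app}.
Let $a_{ij}$ denote bidder $i$'s value for a single copy of good $j$.

\begin{fact}
\label{fact:marginal}
If $v_i$ is monotone and satisfies gross substitutes, then removing a copy of good $j$ from a bundle lowers its value by at most $a_{ij}$.
\end{fact}

\begin{definition}
\label{def:large}
A \emph{large Walrasian auction} with demand bound $k\ge1$ and largeness $L$ has random valuations and a random supply,
drawn independently of the valuations and bids, such that:
\begin{enumerate}[i.]
\item for every valuation $v_i$, each bundle contains a bundle of at most $k$ items with the same value;
\item $\Pr[n_j=c\mid n_{-j}]\le 1/L$ for every good $j$, every $c$, and every supply $n_{-j}$ of the other goods.
\end{enumerate}
\end{definition}

In a \emph{Bayes-Nash equilibrium} no bidder, knowing her own valuation, can raise her expected utility by changing her bid.
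In particular she does not gain by bidding truthfully:
\begin{equation}
\label{eq:nash}
\E[u_i(v_i,b_{-i})]\le \E[u_i(\bb)]\qquad\text{for all } i.
\end{equation}
The social welfare of an allocation is $\sum_i v_i(\bx_i)$.
We let $\sw(\opt)$ be the expectation of the optimal welfare,
and $\sw(\NE)$ the expected welfare at the worst Bayes-Nash equilibrium.

\subsection{Definitions for Large Fisher Markets}

There is one unit of each of $m$ divisible goods.
Buyer $i$ has a publicly known budget $e_i>0$, a utility function $v_i$, and a bid $b_i$.
Utilities and bids are nonnegative functions on $\mathbb{R}_+^m$, not identically zero, that are
continuous, concave, monotone and \emph{homogeneous of degree 1}, i.e.\ $f(\alpha\bx)=\alpha f(\bx)$ for $\alpha>0$.
Now $f$ \emph{demands} $\bx$ at $\bp$ if $\bx$ maximizes $f$ subject to $\bp\cdot\bx\le e_i$.
With this notion of demand, Definitions~\ref{def:walras} and~\ref{def:gs} carry over, except that the payoff is $u_i(\bb)=v_i(\bx_i)$.

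\begin{definition}
Let $W=\sum_i e_i$. The \emph{largeness} of the market is $L=W/\max_i e_i$.
\end{definition}

The benchmark is the outcome of truthful bidding.
Following~\cite{CT}, we define the \emph{Geometric Price of Anarchy} and the \emph{Price of Anarchy} as
\[
\GPoA=\sup_{\bb}\ \prod_i\left(\frac{u_i(\bv)}{\E[u_i(\bb)]}\right)^{e_i/W},
\qquad
\PoA=\sup_{\bb}\ \frac{\sum_i u_i(\bv)}{\sum_i \E[u_i(\bb)]},
\]
where $\bb$ ranges over pure and mixed Nash equilibria.
For the second measure, utilities are \emph{consistently scaled}, meaning that $u_i(\bv)/e_i$ is the same for all buyers.

\section{Our Results}
\label{sec:results}

\subsection{Result for Walrasian Auctions}

The hypotheses are those of~\cite{CT}.
In particular, valuations need be bounded only in expectation, and overbidding is unrestricted.

\begin{assumption}
\label{ass:value}
\emph{[Bounded Expected Valuation]} $\E[a_{ij}]\le\zeta$ for every bidder $i$ and good $j$.
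\end{assumption}

\begin{theorem}
\label{thm:auction}
Consider any Walrasian mechanism for a large Walrasian auction that obeys Assumption~\ref{ass:value},
with valuations and bids that are monotone and satisfy gross substitutes.
Let $\rho=\sw(\opt)/N$. Then
\[
\sw(\NE)\ \ge\ \left(1-\frac{k(k+1)\,m^2\,\zeta}{\rho L}\right)\sw(\opt).
\]
\end{theorem}

Theorem~3.1 of~\cite{CT} bounds the relative loss by
\[
\frac{3k(k+1)\zeta m}{\rho}\,Y\left\lceil\log_2\frac1Y\right\rceil,
\qquad\text{where } Y=\frac{2m^2}{L}\binom{k+1+m}{m},
\]
and its single-good bound is the case $m=1$ of this formula.
The expression is meaningful when $Y<1$, as otherwise it is not positive.
Throughout that range it is larger than our loss by the factor $6m\binom{k+1+m}{m}\lceil\log_2(1/Y)\rceil$.
So Theorem~\ref{thm:auction} implies their theorem for all values of the parameters.

The binomial distribution $B(N,\frac12)$ has largest atom $\Theta(1/\sqrt N)$, which gives the following example.

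\begin{corollary}
If the supplies are independent $B(N,\frac12)$ variables and $k,m,\zeta,1/\rho=O(1)$,
then $\sw(\NE)\ge(1-O(1/\sqrt N))\,\sw(\opt)$.
\end{corollary}

\subsection{Result for Fisher Markets}

\begin{theorem}
\label{thm:fisher}
In a Fisher market of largeness $L$ whose utilities and bids satisfy gross substitutes,
\[
\PoA\le 1+\frac mL\qquad\text{and}\qquad \GPoA\le 1+\frac mL .
\]
\end{theorem}

As $1+m/L\le e^{m/L}$, this implies Theorem~3.3 of~\cite{CT}, which also assumes that demands are unique or that utilities are linear.
We do not revisit the extension in~\cite{CT} to Fisher markets with reserve prices.

\section{Large Walrasian Auctions}
\label{sec:auctions}

The proof rests on two observations.
Extra supply offsets a truthful deviation (Lemma~\ref{lem:price}),
and a set of supply vectors that leaves no room for this extra supply is unlikely (Lemma~\ref{lem:thin}).
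We begin with a single bidder.

\begin{lemma}
\label{lem:demand}
Suppose $f$ satisfies gross substitutes, demands $\bx$ at $\bp$, and demands $\by$ at $\bq$.
Let $\bdel=(\bq-\bp)^+$. Then $\bdel\cdot\by\le\bdel\cdot\bx$.
\end{lemma}

\begin{proof}
Raise the prices from $\bq$ to $\br=\max\{\bp,\bq\}=\bp+\bdel$.
The goods with $\delta_j>0$ keep their prices, so by gross substitutes
$f$ demands some $\bz$ at $\br$ with $\bdel\cdot\by\le\bdel\cdot\bz$.
Adding $f(\bx)-\bp\cdot\bx\ge f(\bz)-\bp\cdot\bz$ to $f(\bz)-\br\cdot\bz\ge f(\bx)-\br\cdot\bx$ gives the law of demand,
\begin{equation}
\label{eq:law}
(\br-\bp)\cdot(\bz-\bx)\le0,
\end{equation}
which says that $\bdel\cdot\bz\le\bdel\cdot\bx$.
\end{proof}

Write $\bn'\gg\bn$ if $n'_j>n_j+k$ for every good $j$.

\begin{lemma}
\label{lem:price}
If $\bn'\gg\bn$, then $\bp(\bn';v_i,b_{-i})\le\bp(\bn;\bb)$.
\end{lemma}

\begin{proof}
Let $(\bp,\bx)$ be the outcome for supply $\bn$ and bids $\bb$,
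let $(\bq,\by)$ be the outcome for supply $\bn'$ and bids $(v_i,b_{-i})$, and let $\bdel=(\bq-\bp)^+$.
If $\delta_j>0$, then $q_j>0$.
So good $j$ sells out at $\bq$, and by Definition~\ref{def:large}(i) the truthful bidder $i$ buys at most $k$ copies of it.
Hence
\[
\sum_{h\ne i}y_{hj}\ \ge\ n'_j-k\ >\ n_j\ \ge\ \sum_{h\ne i}x_{hj}.
\]
If $\bdel\ne\mathbf 0$, multiplying by $\delta_j$ and summing over $j$ gives
$\sum_{h\ne i}\bdel\cdot\by_h>\sum_{h\ne i}\bdel\cdot\bx_h$, which contradicts Lemma~\ref{lem:demand}.
\end{proof}

\begin{lemma}
\label{lem:thin}
If $B\subseteq\mathbb{Z}_+^m$ contains no two points $\bn'\gg\bn$, then the supply lies in $B$ with probability at most $m(k+1)/L$.
\end{lemma}

\begin{proof}
Let $B_0=B$.
For $j=1,\dots,m$, form $B_j$ by deleting the $k+1$ lowest points of $B_{j-1}$ on each line parallel to the $j$-th axis
(or all of them, if there are fewer).
By Definition~\ref{def:large}(ii), the set deleted in each round has probability at most $(k+1)/L$.
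It remains to show that $B_m$ is empty.
From any point of $B_j$ we can reach a point of $B_{j-1}$ by lowering coordinate $j$ by at least $k+1$.
Doing this for $j=m,\dots,1$ would take a point $\bn'\in B_m$ to a point $\bn\in B$ with $\bn'\gg\bn$, and there is no such pair.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:auction}]
Fix the valuations $\bv$, the bids $\bb$, and a bidder $i$.
Write $\bp(\bn)=\bp(\bn;\bb)$ and $\bq(\bn)=\bp(\bn;v_i,b_{-i})$.
For a good $j$ and a threshold $t\ge0$, consider
\[
B=\{\bn:\ p_j(\bn)\le t<q_j(\bn)\}.
\]
It contains no two points $\bn'\gg\bn$, for Lemma~\ref{lem:price} would give $t<q_j(\bn')\le p_j(\bn)\le t$.
So Lemma~\ref{lem:thin} applies to it.
Setting $D_{ij}=(\min\{q_j,a_{ij}\}-p_j)^+$, we obtain
\begin{equation}
\label{eq:impact}
\E_{\bn}[D_{ij}]\ =\ \int_0^{a_{ij}}\Pr_{\bn}[\,p_j\le t<q_j\,]\,dt\ \le\ \frac{m(k+1)}{L}\,a_{ij}.
\end{equation}

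Now fix the supply too, and let $\bx^*$ be an optimal allocation that gives no bidder more than $k$ items.
When bidder $i$ is truthful she receives a best bundle at prices $\bq$.
One bundle she could buy is $\bx_i^*$ with all the goods for which $q_j>a_{ij}$ left out.
By Fact~\ref{fact:marginal}, therefore,
\[
u_i(v_i,b_{-i})\ \ge\ v_i(\bx^*_i)-\sum_j x^*_{ij}\min\{q_j,a_{ij}\}\ \ge\ v_i(\bx_i^*)-\bp\cdot\bx_i^*-k\sum_j D_{ij}.
\]
Sum this over $i$, and let $\bx$ be the allocation under $\bb$.
As $\sum_i\bp\cdot\bx_i^*\le\bp\cdot\bn=\sum_i\big(v_i(\bx_i)-u_i(\bb)\big)$, we get
\begin{equation}
\label{eq:smooth}
\sum_i v_i(\bx_i^*)-\sum_i v_i(\bx_i)\ \le\ \sum_i\big(u_i(v_i,b_{-i})-u_i(\bb)\big)+k\sum_{i,j}D_{ij}.
\end{equation}
Finally, take expectations; the valuations are integrable, since $v_i\le k\sum_j a_{ij}$.
The first sum on the right has expectation at most $0$, by~\eqref{eq:nash}.
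By~\eqref{eq:impact} and Assumption~\ref{ass:value}, each of the $Nm$ terms $D_{ij}$ has expectation at most $m(k+1)\zeta/L$.
So the expected loss is at most $Nk(k+1)m^2\zeta/L$, and $N=\sw(\opt)/\rho$.
\end{proof}

\noindent\textbf{Remark.}
Equilibrium was used only through~\eqref{eq:nash}, and the valuations may be correlated.
If~\eqref{eq:nash} holds only up to an error $\epsilon_i$, then by~\eqref{eq:smooth} the loss grows by at most $\sum_i\epsilon_i$.
Thus the bound covers coarse correlated equilibria.
It also covers repeated play with a fresh supply in each round,
where $\epsilon_i$ is bidder $i$'s expected average regret with respect to her truthful bid.

\paragraph{Comparison with the proof in~\cite{CT}}
That proof compares equilibria by way of the English and Dutch prices.
It therefore needs their characterization as marginal welfares, and their monotonicity in the supply, which it takes as known.
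Lemma~\ref{lem:price} compares two arbitrary equilibria directly.
That proof also enumerates the ways of removing up to $k+1$ items from the supply, which produces the binomial coefficient,
and treats each scale of price change separately, which produces the logarithm.
Once the threshold $t$ is fixed, a single set $B$ has to be bounded, and the integral~\eqref{eq:impact} accounts for all scales.
Small supplies need no separate treatment either.

\section{Large Fisher Markets}
\label{sec:fisher}

We deduce Theorem~\ref{thm:fisher} from a bound on the harmonic mean of the truthful payoffs.

\begin{lemma}
\label{lem:harmonic}
For every bid profile $\bb$,
$\displaystyle\ \sum_i\frac{e_i}{W}\cdot\frac{u_i(\bv)}{u_i(v_i,b_{-i})}\le1+\frac mL$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:fisher}]
At a Nash equilibrium, let $\theta_i=\E[u_i(\bb)]/u_i(\bv)$.
By~\eqref{eq:nash} and Jensen's inequality, $1/\theta_i\le\E[u_i(\bv)/u_i(v_i,b_{-i})]$.
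So by Lemma~\ref{lem:harmonic}, the harmonic mean of the $\theta_i$, with weights $e_i/W$, is at least $1/(1+m/L)$.
Their weighted geometric and arithmetic means are no smaller.
These two means are the reciprocals of the quantities defining the $\GPoA$ and, under consistent scaling, the $\PoA$.
\end{proof}

Lemma~\ref{lem:harmonic} relies on the following price bound, which was proved in~\cite{CT} for unique demands and for linear utilities.

\begin{lemma}
\label{lem:budget}
Let $\bp$ and $\bq$ be equilibrium prices for two bid profiles that differ only in the bid of buyer $i$.
Then $q_j\le p_j+e_i$ for every good $j$.
\end{lemma}

Both proofs use some consequences of homogeneity.
Suppose that $f$, with budget $e$, demands $\bx$ at $\bp$.
A small multiple of any bundle is affordable, so $f(\bx)>0$.
Then $\bp\cdot\bx=e$, for otherwise $\bx$ could be scaled up; hence equilibrium prices sum to $W$.
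For $\lambda>0$, $f$ demands $\bx/\lambda$ at $\lambda\bp$.
Finally, for any bundle $\bw$ and any $c>\bp\cdot\bw$, the bundle $(e/c)\bw$ is affordable.
Letting $c$ decrease to $\bp\cdot\bw$ gives
\begin{equation}
\label{eq:hom}
e\,\frac{f(\bw)}{f(\bx)}\ \le\ \bp\cdot\bw .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:harmonic}]
Let $\bx^*$ be the allocation under $\bv$, and let $\bp$ be the prices under $\bb$.
Apply~\eqref{eq:hom} to $v_i$ at the prices for the bids $(v_i,b_{-i})$, with $\bw=\bx_i^*$.
By Lemma~\ref{lem:budget} and $e_i\le W/L$,
\[
e_i\,\frac{u_i(\bv)}{u_i(v_i,b_{-i})}\ \le\ \sum_j\Big(p_j+\frac WL\Big)x^*_{ij}.
\]
Since $\sum_i x^*_{ij}\le1$ and $\sum_jp_j=W$, the right-hand sides sum to at most $W+mW/L$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:budget}]
We first check that Lemma~\ref{lem:demand} holds in this setting.
Its proof used only gross substitutes and the law of demand~\eqref{eq:law}, and the latter is classical for homogeneous utilities.
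Indeed, if $f$ demands $\bx$ at $\bp$ and $\bz$ at $\br$, then by~\eqref{eq:hom},
\[
\br\cdot\bx+\bp\cdot\bz\ \ge\ e\left(\frac{f(\bx)}{f(\bz)}+\frac{f(\bz)}{f(\bx)}\right)\ \ge\ 2e\ =\ \bp\cdot\bx+\br\cdot\bz .
\]

Let $S=\{j:q_j>p_j\}$ and let $T$ be its complement; subscripts $S$ and $T$ denote restrictions to these goods.
Consider a buyer $h\ne i$, who receives $\bx$ at $\bp$ and $\by$ at $\bq$.
We claim that she spends no more on $S$ at $\bq$ than at $\bp$.
Let $\br=\max\{\bp,\bq\}$, so that $\br_S=\bq_S$ and $\br_T=\bp_T$.
By gross substitutes she demands some $\bz$ at $\br$ with $\bz_S\ge\by_S$.
For $\lambda>1$ close to $1$, the vector $(\lambda\bp-\br)^+$ is zero on $S$ and equals $(\lambda-1)\bp_T$ on $T$.
So Lemma~\ref{lem:demand}, applied to $\bz$ at $\br$ and $\bx/\lambda$ at $\lambda\bp$,
gives $\bp_T\cdot\bx_T/\lambda\le\bp_T\cdot\bz_T$.
Letting $\lambda$ decrease to $1$, we obtain the claim:
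\[
\bq_S\cdot\by_S\ \le\ \bq_S\cdot\bz_S\ =\ e_h-\bp_T\cdot\bz_T\ \le\ e_h-\bp_T\cdot\bx_T\ =\ \bp_S\cdot\bx_S .
\]
At an equilibrium, the total spending on a good equals its price.
Buyer $i$ spends at most $e_i$, so $\sum_{j\in S}q_j\le e_i+\sum_{j\in S}p_j$.
As $q_j-p_j>0$ for every $j\in S$, the lemma follows.
\end{proof}

\appendix
\section{Omitted Proof}
\label{app}

\begin{proof}[Proof of Fact~\ref{fact:marginal}]
Let $A$ be a set of items and let $s\notin A$ be a copy of good $j$.
Suppose that $a_{ij}<t<v_i(A\cup\{s\})-v_i(A)$ for some $t$.
Price the items of $A$ at $0$, price $s$ at $t$, and make all other items prohibitively expensive.
By monotonicity, $A\cup\{s\}$ is demanded.
Now make the items of $A$ prohibitively expensive too.
By gross substitutes some demanded set still contains $s$, and it can only be $\{s\}$.
But this set has utility $a_{ij}-t<0\le v_i(\emptyset)$, a contradiction.
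\end{proof}

\end{document}
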